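\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\bl}{\bar\lambda}

\begin{document}

\title{Secret Writing on Dirty Paper with Multiple Antennas:\\ Exact Capacity and a Sharp Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian dirty-paper coding is known to come within half a bit of the secrecy capacity of the degraded single-antenna wiretap channel with known interference. This paper treats the general Gaussian model, with any number of antennas and arbitrary channel matrices. Let $m$ be the number of input directions in which the eavesdropper is stronger than the legitimate receiver, and let $r$ be the number of antennas at the legitimate receiver. We prove that Gaussian dirty-paper coding loses at most $\frac12\min\{m,r\}$ bits, and that the bound $m/2$ is the best possible for every $m$. For $m=0$ this gives the exact secrecy capacity, and also the message--key capacity region, at all signal-to-noise ratios and however the interference reaches the two receivers.
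\end{abstract}

\begin{IEEEkeywords}
Channel enhancement, dirty-paper coding, entropy power inequality, multiple antennas, secret-key agreement, wiretap channel
\end{IEEEkeywords}

\section{Introduction}
Interference that the transmitter knows in advance does not reduce the capacity of a Gaussian channel. This is Costa's theorem on writing on dirty paper \cite{Costa}, which rests on the binning scheme of Gel'fand and Pinsker \cite{GP}. When an eavesdropper is listening, the interference can also help to hide the message. The code that best removes it at the legitimate receiver, however, need not be the code that best uses it against the eavesdropper.

Mitrpant, Vinck and Luo \cite{MVL} and Chen and Vinck \cite{CV} obtained an achievable secrecy rate by double binning. El-Halabi, Liu, Georghiades and Shamai \cite{ELGS} proved that a Gaussian choice of the auxiliary variable brings this rate within half a bit of the secrecy capacity. Their theorem requires a single antenna at each terminal and an eavesdropper whose signal is a degraded copy of the legitimate one. A half-bit result for secret-key agreement is due to Khisti, Diggavi and Wornell \cite{KDW}. Later work found better inner bounds for discrete channels \cite{PER,GCP,Bunin}, and \cite{Bafghi} studied a different criterion, under which the eavesdropper is also given the interference. Without interference, the multiple-antenna secrecy capacity is known \cite{KW,OH,LS}. We know of no published capacity or constant-gap theorem for the general multiple-antenna model with interference.

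Here we remove both restrictions of \cite{ELGS} and identify what the half bit is paid for. Let $H_1$ and $H_2$ be the matrices from the channel input to the legitimate receiver and to the eavesdropper. Let $r$ be the number of rows of $H_1$, and let
\begin{equation}
m:=\text{the number of positive eigenvalues of }H_2^TH_2-H_1^TH_1 .
\label{eq:m}
\end{equation}
Our main result is that the secrecy capacity $C_s$ and the best Gaussian double-binning rate $R_G$ satisfy
\begin{equation*}
0\le C_s-R_G\le \tfrac12\min\{m,r\},
\end{equation*}
and that the supremum of $C_s-R_G$ over all channels with a given $m$ is \emph{exactly} $m/2$. The interference matrices do not enter \eqref{eq:m}. Hence the class $m=0$, for which the capacity is determined, contains many non-degraded channels as well as all degraded ones.

The converse for $m=0$ combines channel enhancement \cite{WSS,LS} with the entropy power inequality. The closest earlier argument that we know is that of Watanabe and Oohama \cite{WO} for key agreement from vector Gaussian sources; see also \cite{KDW2}. The additional step here is to give the \emph{eavesdropper} a noisy copy of the interference, with a noise covariance read off from the optimality conditions. The general case then follows by induction on $m$.

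Section~\ref{sec:model} describes the model and the coding scheme. Section~\ref{sec:main} proves the exact result, the general bound, and its sharpness. Section~\ref{sec:key} deals with secret keys, and Section~\ref{sec:con} states what remains open.

Logarithms are to base two. We write $|\cdot|$ for the determinant, $\|\cdot\|$ for the Euclidean norm, $\Id$ for an identity matrix, and $\bl$ for $1-\lambda$.

\section{Writing on Dirty Paper with Multiple Antennas}\label{sec:model}
\subsection{Gaussian Model}
At time $i$, the legitimate receiver ($j=1$) and the eavesdropper ($j=2$) observe
\begin{equation}
Y_j[i]=H_jX[i]+G_jS[i]+N_j[i].
\label{eq:ch}
\end{equation}
Here $X[i]\in\R^t$, $S[i]\in\R^k$ and $Y_1[i]\in\R^r$, while $Y_2[i]$ may have any dimension. The vectors $S[i]$, $N_1[i]$, $N_2[i]$ are independent, standard Gaussian and i.i.d.\ in time. The four real matrices are arbitrary and known to everyone. The transmitter knows $S^n$ before it starts. The input must satisfy
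\begin{equation*}
\frac1n\sum_{i=1}^n\E\big[X[i]X[i]^T\big]\in\mathcal Q ,
\end{equation*}
where $\mathcal Q$ is a nonempty compact set of positive semidefinite matrices such that $0\preceq Q'\preceq Q\in\mathcal Q$ implies $Q'\in\mathcal Q$. This covers total power, per-antenna and covariance constraints.

It is convenient to treat messages and keys together. The message $W$ is uniform on $\lceil 2^{nR_s}\rceil$ values and independent of $S^n$. From $(W,S^n)$, a randomized encoder produces $X^n$ and a key $K$ that takes one of $\lceil 2^{nR_K}\rceil$ values. The pair $(R_s,R_K)$ is \emph{achievable} if, as $n\to\infty$, the legitimate receiver can recover $(W,K)$ with vanishing error probability while
\begin{equation*}
\tfrac1nH(W,K|Y_2^n)\to R_s+R_K .
\end{equation*}
The capacity region is the closure of the set of achievable pairs. Its endpoints on the two axes are the secrecy capacity $C_s$ and the secret-key capacity $C_K$. For $R_K=0$ the secrecy requirement is $\frac1nI(W;Y_2^n)\to0$, as in \cite{ELGS}.

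\subsection{Dirty-Paper Coding}
For a triple $(U,X,S)$ that is independent of the noises, with $S$ standard Gaussian and $I(U;S)<\infty$, put
\begin{equation*}
\alpha_U:=I(U;Y_1)-I(U;S),\qquad \beta_U:=I(U;Y_1)-I(U;Y_2).
\end{equation*}

\begin{proposition}\label{prop:ach}
Suppose that $\E[XX^T]\preceq(1-\delta)Q$ for some $Q\in\mathcal Q$ and $\delta\in(0,1)$. Then every nonnegative pair with $R_s<\alpha_U$ and $R_s+R_K<\beta_U$ is achievable.
\end{proposition}

For finite alphabets this is due to \cite{CV} when $R_K=0$, and is the one-layer case of \cite[Theorem~1]{Bunin} in general. Appendix~\ref{app:ach} repeats the argument of \cite{Bunin} in our setting.

Call $(U,X,S)$ a \emph{Gaussian triple} if, in addition, it is jointly Gaussian with zero mean and $\E[XX^T]\in\mathcal Q$. For such triples the slack $\delta$ is not needed, since $\alpha_U$ and $\beta_U$ vary continuously when $X$ is scaled. Therefore
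\begin{equation}
C_s\ge R_G:=\sup_{\text{Gaussian triples}}\min\{\alpha_U,\beta_U\}.
\label{eq:RG}
\end{equation}
A constant $U$ shows that $R_G\ge0$.

\subsection{A Normal Form for the Converse}
Given a code, let $V:=(W,K)$ and
\begin{equation}
\alpha:=\tfrac1n\big[I(V;Y_1^n)-I(V;S^n)\big],\qquad
\beta:=\tfrac1n\big[I(V;Y_1^n)-I(V;Y_2^n)\big].
\label{eq:block}
\end{equation}
We have $H(V|S^n)\ge H(W)$, and $H(V|Y_1^n)=o(n)$ by Fano's inequality. So codes that achieve $(R_s,R_K)$ satisfy
\begin{equation}
\alpha\ge R_s-o(1),\qquad \beta\ge R_s+R_K-o(1).
\label{eq:fano}
\end{equation}

Let $Q$ and $F$ be the time averages of $\E[X[i]X[i]^T]$ and $\E[X[i]S[i]^T]$, and let $B:=(Q-FF^T)^{1/2}$. The average second-moment matrix of $X[i]-FS[i]$ is $B^2$, so these vectors lie in the range of $B$ almost surely. Put
\[X'[i]:=B^+(X[i]-FS[i])+(\Id-B^+B)\zeta[i],\]
where $B^+$ is the pseudoinverse and the $\zeta[i]$ are fresh standard Gaussian vectors. Then $X[i]=BX'[i]+FS[i]$. The stacked vector $A[i]:=(X'[i],S[i])\in\R^{t+k}$ satisfies
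\begin{equation}
\frac1n\sum_{i=1}^n\E\big[A[i]A[i]^T\big]=\Id,\qquad Y_j[i]=T_jA[i]+N_j[i],
\label{eq:norm}
\end{equation}
where
\begin{equation}
T_j:=\big[\,H_jB\;\;\;G_j+H_jF\,\big],\qquad \Pi_j:=\Id+T_j^TT_j .
\label{eq:Pi}
\end{equation}
We call $(B,F)\in\R^{t\times t}\times\R^{t\times k}$ \emph{admissible} if $BB^T+FF^T\in\mathcal Q$. Let $J$ be the $(t+k)\times k$ matrix with $S=J^TA$. Let $\mathcal X:=\ker J^T$ be the input subspace, and let $[\Pi]_X$ denote the upper left $t\times t$ block of a matrix $\Pi$.

The following terms apply to any matrices $T_1,T_2$ with $t+k$ columns.
\begin{itemize}
\item The \emph{precision} of a receiver $TA+N$ with standard Gaussian noise is $\Id+T^TT$. A pair of precisions $(\Pi_1,\Pi_2)$ is a \emph{normalized channel}. We write $\Delta:=\Pi_2-\Pi_1$.
\item Its \emph{index} is the number of positive eigenvalues of $[\Delta]_X$. Equivalently, it is the least codimension in $\mathcal X$ of a subspace on which $\Delta$ is negative semidefinite.
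\item A \emph{block pair} is any pair \eqref{eq:block} with $V$ finite-valued, $(V,A^n)$ independent of the noises, $S^n$ standard Gaussian, and \eqref{eq:norm} in force.
\item $\mathcal G(\Pi_1,\Pi_2)$ is the closure of the set of points that lie coordinatewise below some $(\alpha_U,\beta_U)$, where $(U,A)$ is jointly Gaussian and $A$ is standard Gaussian.
\end{itemize}
For the channel \eqref{eq:Pi} we have $[\Delta]_X=B^T(H_2^TH_2-H_1^TH_1)B$, so its index is at most $m$. If $(B,F)$ is admissible, each Gaussian $(U,A)$ as above gives a Gaussian triple for \eqref{eq:ch} through $X=BX'+FS$.

The next lemma is standard; a proof is in Appendix~\ref{app:cmp}.

\begin{lemma}\label{lem:cmp}
Let $A^n$ have the second moments in \eqref{eq:norm}, and let $V$ be any random variable such that $(V,A^n)$ is independent of the noise. The mutual information between $V$ and the $n$ outputs of a receiver depends on the receiver only through its precision $\Pi$. Denote it by $I_V(\Pi)$. If $\Id\preceq\Pi\preceq\Pi'$, then
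\begin{equation*}
0\le I_V(\Pi')-I_V(\Pi)\le\frac n2\log\frac{|\Pi'|}{|\Pi|}.
\end{equation*}
\end{lemma}

We shall also use the converse of Costa's theorem. Every block pair satisfies
\begin{equation}
\alpha\le\tfrac1nI(V;Y_1^n|S^n)\le\tfrac1n\big[h(Y_1^n|S^n)-h(N_1^n)\big]\le\tfrac12\log\big|[\Pi_1]_X\big| .
\label{eq:costa}
\end{equation}

\section{Secret Writing on Dirty Paper}\label{sec:main}
\subsection{Input-Degraded Model}
We begin with $m=0$, that is, $H_2^TH_2\preceq H_1^TH_1$. Nothing is assumed about $G_1$ and $G_2$. For example, each receiver may have extra antennas that observe only the interference, and the eavesdropper may have the better ones.

For a normalized channel, let $\mathcal M:=\{M:0\preceq M\preceq\Pi_1^{-1}\}$. For $M\in\mathcal M$ define
\begin{equation*}
a(M):=\frac12\log\big(|\Pi_1|\,|J^TMJ|\big),\qquad
b(M):=\frac12\log\frac{|\Pi_1|\,|\Id+M\Delta|}{|\Pi_2|},
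\end{equation*}
with $\log0=-\infty$. The function $b$ is finite, because any factorization $M=LL^T$ gives $|\Id+M\Delta|=|\Id+L^T\Delta L|$ and
\begin{equation}
\Id+L^T\Delta L=(\Id-L^T\Pi_1L)+L^T\Pi_2L\succ0 .
\label{eq:pos}
\end{equation}
The function $a$ is concave, and $a(\Pi_1^{-1})$ equals the right-hand side of \eqref{eq:costa}.

\begin{theorem}\label{thm:exact}
If $H_2^TH_2\preceq H_1^TH_1$, then for all $G_1$, $G_2$ and $\mathcal Q$,
\begin{equation}
C_s=R_G=\max_{(B,F)\text{ admissible}}\;\max_{M\in\mathcal M}\;\min\{a(M),b(M)\},
\label{eq:exact}
\end{equation}
where $\Pi_1$ and $\Pi_2$ are given by \eqref{eq:Pi}.
\end{theorem}

The matrix $M$ plays the role of $\Cov(A|U,Y_1)$. The following lemma, proved in Appendix~\ref{app:real}, makes this precise.

\begin{lemma}\label{lem:real}
Let the index be zero, and let $M\in\mathcal M$ have $a(M)>-\infty$. Then some $M_0\in\mathcal M$ of rank $k$ has $a(M_0)=a(M)$ and $b(M_0)\ge b(M)$. Moreover, $(a(M),b(M))\in\mathcal G(\Pi_1,\Pi_2)$.
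\end{lemma}

The converse is contained in the next proposition.

\begin{proposition}\label{prop:conv}
Let the index be zero. For every block pair $(\alpha,\beta)$ there is an $M\in\mathcal M$ with $a(M)\ge\alpha$ and $b(M)\ge\beta$.
\end{proposition}

Its proof needs two more lemmas. The first bounds what the eavesdropper would gain from a noisy copy of the interference. It links the two constraints, which the upper bound of \cite{ELGS} treats separately. The second constructs an enhanced legitimate receiver. They are proved in Appendices~\ref{app:epi} and~\ref{app:enh}.

\begin{lemma}\label{lem:epi}
Let $(V,A^n)$ be as in the definition of a block pair. Let $0<\lambda<1$, let $\Omega\succ0$ be a $k\times k$ matrix, and put $\Pi_3:=\Pi_2+J\Omega J^T$. Then
\begin{equation*}
I_V(\Pi_3)\le\lambda I_V(\Pi_2)+\bl I(V;S^n)+\frac n2\log\frac{|\Pi_3|\,(\lambda^\lambda\bl^{\bl})^k}{|\Pi_2|^\lambda|\Omega|^{\bl}} .
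\end{equation*}
\end{lemma}

\begin{lemma}\label{lem:enh}
Let the index be zero and $0<\lambda\le1$. Let $M=LL^T\in\mathcal M$, where $L$ has $k$ columns and $J^TL$ is invertible. Suppose that $\tr\,D(M'-M)\le0$ for all $M'\in\mathcal M$, where
\begin{equation}
D:=\lambda\Delta(\Id+M\Delta)^{-1}+\bl J(J^TMJ)^{-1}J^T .
\label{eq:D}
\end{equation}
Put
\begin{equation*}
\Gamma:=\Id+L^T\Delta L,\qquad
\Omega:=\frac{\bl}{\lambda}(L^TJ)^{-1}\Gamma(J^TL)^{-1},\qquad
\Pi_3:=\Pi_2+J\Omega J^T .
\end{equation*}
Then there is a matrix $\Pi_4$ with $\Pi_4\succeq\Pi_1$, $\Pi_4\succeq\Pi_3$ and $|\Pi_4|=\lambda^{-k}|\Pi_1|\,|\Gamma|$.
\end{lemma}

\begin{IEEEproof}[Proof of Proposition~\ref{prop:conv}]
Let $M$ maximize $\min\{a-\alpha,b-\beta\}$ over the compact set $\mathcal M$. The maximum $\mu$ is finite, and we must show that $\mu\ge0$. By Lemma~\ref{lem:real} we may take $M=LL^T$, where $L$ has $k$ columns and $J^TL$ is invertible.

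Replace $a-\alpha$ and $b-\beta$ by their first-order expansions at $M$. The image of $\mathcal M$ under this affine map is convex. It misses the open quadrant $(\mu,\infty)^2$, since otherwise a short step from $M$ would increase the minimum. A separating line gives $\lambda\in[0,1]$ such that, with $D$ as in \eqref{eq:D},
\begin{equation*}
\bl\,(a(M)-\alpha)+\lambda\,(b(M)-\beta)+\frac{\log e}{2}\,\tr\,D(M'-M)\le\mu\qquad\text{for all }M'\in\mathcal M .
\end{equation*}
The first two terms add up to at least $\mu$. Taking $M'=M$ shows that they add up to exactly $\mu$, and hence $\tr\,D(M'-M)\le0$ on $\mathcal M$. It remains to prove
\begin{equation}
\bl\alpha+\lambda\beta\le\bl a(M)+\lambda b(M).
\label{eq:goal}
\end{equation}

Case 1: $\lambda=0$. By concavity, $M$ maximizes $a$. So $a(M)\ge a(\Pi_1^{-1})\ge\alpha$ by \eqref{eq:costa}.

Case 2: $\lambda>0$. Take $\Gamma,\Omega,\Pi_3,\Pi_4$ from Lemma~\ref{lem:enh}. By Lemma~\ref{lem:cmp},
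\begin{equation}
I_V(\Pi_1)\le I_V(\Pi_4)\le I_V(\Pi_3)+\frac n2\log\frac{\lambda^{-k}|\Pi_1|\,|\Gamma|}{|\Pi_3|}.
\label{eq:chain}
\end{equation}
If $\lambda=1$, then $\Pi_3=\Pi_2$, and \eqref{eq:chain} says that $\beta\le b(M)$. If $\lambda<1$, then $\Omega\succ0$ by \eqref{eq:pos}, and $|\Omega|=(\bl/\lambda)^k|\Gamma|/|J^TMJ|$. Inserting Lemma~\ref{lem:epi} into \eqref{eq:chain}, we find that the powers of $\lambda$ and $\bl$ cancel:
\begin{equation*}
\bl\alpha+\lambda\beta\le\frac12\log\frac{|\Pi_1|\,|\Gamma|^\lambda\,|J^TMJ|^{\bl}}{|\Pi_2|^\lambda}.
\end{equation*}
Since $|\Gamma|=|\Id+M\Delta|$, this is \eqref{eq:goal}.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem~\ref{thm:exact}]
The triples $(B,F,M)$ form a compact set on which $2^{2a}$ and $2^{2b}$ are continuous, so the maximum in \eqref{eq:exact} is attained. It is at least $C_s$ by \eqref{eq:fano} and Proposition~\ref{prop:conv}. It is at most $R_G$ by Lemma~\ref{lem:real}. Finally, $R_G\le C_s$ by \eqref{eq:RG}.
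\end{IEEEproof}

As an illustration, take scalar gains with $|h_2|\le|h_1|$, arbitrary $g_1,g_2$, and unit power. With $T_j=(h_jB,\;g_j+h_jF)$ and $M=\ell\ell^T$, the theorem reads
\begin{equation*}
C_s=\max\;\frac12\log\left[(1+\|T_1\|^2)\min\left\{\ell_2^2,\;\frac{1+(T_2\ell)^2-(T_1\ell)^2}{1+\|T_2\|^2}\right\}\right].
\end{equation*}
The maximum is over $B^2+F^2\le1$ and $\ell\in\R^2$ with $\|\ell\|^2+(T_1\ell)^2\le1$. The rate of \cite{ELGS} corresponds to $B=1$, $F=0$ and a unit vector $\ell$ with $T_1\ell=0$.

\subsection{General Gaussian Model}
We now drop every assumption on the channel matrices.

\begin{theorem}\label{thm:gap}
For every channel \eqref{eq:ch} and every $\mathcal Q$,
\begin{equation*}
R_G\le C_s\le R_G+\tfrac12\min\{m,r\}.
\end{equation*}
\end{theorem}

In particular, the gap is at most half a bit whenever the transmitter or the legitimate receiver has a single antenna. By \eqref{eq:RG} and \eqref{eq:fano}, the theorem follows from the next proposition.

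\begin{proposition}\label{prop:gap}
Let $(\alpha,\beta)$ be a block pair of a normalized channel.
\begin{enumerate}
\item If $T_1$ has $r$ rows, then $(\alpha-\frac r2,\beta-\frac r2)\in\mathcal G(\Pi_1,\Pi_2)$.
\item If the index is at most $m$, then $(\alpha-\frac m2,\beta-\frac m2)\in\mathcal G(\Pi_1,\Pi_2)$.
\end{enumerate}
\end{proposition}

\begin{IEEEproof}
For the first part, take $U=T_1A+N_0$ with fresh standard Gaussian noise $N_0$. This is the choice of \cite{ELGS} with noise added, as is done in distributed decode--forward \cite{LKK}. Since $T_1\Pi_1^{-1}T_1^T\preceq\Id$,
\begin{align*}
h(U|Y_1)-h(N_0)&=\tfrac12\log|\Id+T_1\Pi_1^{-1}T_1^T|\le\tfrac r2,\\
h(U|S)-h(N_0)&=\tfrac12\log\big|[\Pi_1]_X\big|\ge\alpha,\\
h(U|Y_2)-h(N_0)&=\tfrac12\log\big(|\Pi_1+\Pi_2-\Id|/|\Pi_2|\big)\ge\beta .
\end{align*}
The second line uses \eqref{eq:costa}. The third uses Lemma~\ref{lem:cmp} and the fact that $\Pi_1+\Pi_2-\Id$ dominates both $\Pi_1$ and $\Pi_2$. Subtracting the first line from the other two proves the claim.

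For the second part we use induction on $m$. The case $m=0$ is Proposition~\ref{prop:conv} together with Lemma~\ref{lem:real}. Let the index be $m\ge1$. We lower it by sending artificial noise \cite{GN} in one direction.

\emph{Step 1: Choice of the artificial noise.}
Let $\mathcal N\subset\mathcal X$ be a subspace of codimension $m$ on which $\|T_2y\|\le\|T_1y\|$. Choose a unit vector $x\in\mathcal X$ such that
\begin{equation}
x^T(\Id+2T_1^TT_1)y=0\qquad\text{for all }y\in\mathcal N .
\label{eq:orth}
\end{equation}
Then $x\notin\mathcal N$. Write $T_1x=\eta u$ with $\eta\ge0$ and $\|u\|=1$, and set
\begin{equation*}
\sigma:=(1+\eta^2)^{-1/2},\qquad \rho:=\eta\sigma,\qquad \Phi:=\Id-(1-\rho)xx^T ,
\end{equation*}
so that $\rho^2+\sigma^2=1$. With $\xi$ a fresh standard Gaussian scalar, consider the receivers
\[\tilde Y_j:=T_j(\Phi A+\sigma\xi x)+N_j .\]
After the noise is whitened, their precisions $\tilde\Pi_j$ are given by
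\begin{equation}
v^T\tilde\Pi_jv=\min_{s\in\R}f_j(v,s),\qquad f_j(v,s):=\|v\|^2+\|T_j(\Phi v-\sigma sx)\|^2+s^2 .
\label{eq:var}
\end{equation}
This follows from the identity $z^T(\Id+cc^T)^{-1}z=\min_s\{\|z-sc\|^2+s^2\}$. If $A$ is standard Gaussian, then so is $\Phi A+\sigma\xi x$, and the two have the same interference part. Hence
\begin{equation}
\mathcal G(\tilde\Pi_1,\tilde\Pi_2)\subseteq\mathcal G(\Pi_1,\Pi_2).
\label{eq:prefix}
\end{equation}

\emph{Step 2: The cost at the eavesdropper.}
Taking $s=-(1-\rho)x^Tv/\sigma$ in \eqref{eq:var} gives $\tilde\Pi_2\preceq\Pi_2+\frac{1-\rho}{1+\rho}xx^T$. Since $\Pi_2\succeq\Id$, Lemma~\ref{lem:cmp} yields
\begin{equation}
I_V(\tilde\Pi_2)\le I_V(\Pi_2)+\frac n2\log\frac{2}{1+\rho}.
\label{eq:evecost}
\end{equation}

\emph{Step 3: The cost at the legitimate receiver.}
For $v\in\R^{t+k}$ put
\begin{equation*}
p:=x^Tv,\qquad q:=u^TT_1\Phi v,\qquad w:=\sigma p+q,\qquad \psi:=\|v\|^2+\|(\Id-uu^T)T_1v\|^2 .
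\end{equation*}
Since $(\Id-uu^T)T_1x=0$,
\begin{equation}
f_1(v,s)=\psi+(q-\rho s)^2+s^2=\psi+\frac{q^2+\big((1+\rho^2)s-\rho q\big)^2}{1+\rho^2}.
\label{eq:f1}
\end{equation}
Thus $v^T\tilde\Pi_1v=\psi+q^2/(1+\rho^2)$. Define $\hat\Pi_1$ by
\begin{equation*}
v^T\hat\Pi_1v:=\psi+\frac{q^2}{1+\rho^2}+\frac\rho2\,w^2 .
\end{equation*}
The Cauchy--Schwarz inequality gives
\begin{equation*}
(q+\rho w)^2\le(1+\rho)^2\Big(\frac{q^2}{1+\rho^2}+\frac\rho2w^2\Big),\qquad
w^2\le2\Big(p^2+\frac{q^2}{1+\rho^2}\Big)\le2\,v^T\tilde\Pi_1v .
\end{equation*}
We have $v^T\Pi_1v=\psi+(u^TT_1v)^2$ and
\[u^TT_1v=q+(1-\rho)\eta p=\frac{q+\rho w}{1+\rho}.\]
So the first inequality shows that $\Pi_1\preceq\hat\Pi_1$. The second shows that $\hat\Pi_1-\tilde\Pi_1$, which has rank at most one, lies between $0$ and $\rho\tilde\Pi_1$. Therefore
\begin{equation}
\hat\Pi_1\succeq\Pi_1,\qquad \hat\Pi_1\succeq\tilde\Pi_1,\qquad |\hat\Pi_1|\le(1+\rho)\,|\tilde\Pi_1| .
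\label{eq:bobcost}
\end{equation}

\emph{Step 4: The index drops.}
Let $v\in\mathcal N+\R x$. Then $\Phi v=y+\sigma sx$ for some $y\in\mathcal N$ and $s\in\R$. Multiply this equation by $\sigma x^T(\Id+2T_1^TT_1)$ and use \eqref{eq:orth}. The result is $\rho\sigma p+2\rho q=(1+\rho^2)s$, that is, $(1+\rho^2)s-\rho q=\rho w$. By \eqref{eq:var}, the choice of $\mathcal N$, and \eqref{eq:f1},
\begin{equation*}
v^T\tilde\Pi_2v\le f_2(v,s)\le f_1(v,s)=\psi+\frac{q^2+\rho^2w^2}{1+\rho^2}\le v^T\hat\Pi_1v ,
\end{equation*}
where the last step uses $2\rho\le1+\rho^2$. So the normalized channel $(\hat\Pi_1,\tilde\Pi_2)$ has index at most $m-1$.

\emph{Step 5: Adding up.}
Use the same $(V,A^n)$ on the channel $(\hat\Pi_1,\tilde\Pi_2)$. By \eqref{eq:evecost} and $\hat\Pi_1\succeq\Pi_1$, each coordinate of the block pair falls by at most $\frac12\log\frac2{1+\rho}$. By the induction hypothesis, lowering both coordinates by a further $\frac{m-1}2$ gives a point of $\mathcal G(\hat\Pi_1,\tilde\Pi_2)$. By \eqref{eq:bobcost} and Lemma~\ref{lem:cmp} with $n=1$, replacing $\hat\Pi_1$ by $\tilde\Pi_1$ lowers any $\alpha_U$ and $\beta_U$ by at most $\frac12\log(1+\rho)$. In view of \eqref{eq:prefix}, we reach $\mathcal G(\Pi_1,\Pi_2)$ at a total cost of
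\begin{equation*}
\frac12\log\frac2{1+\rho}+\frac{m-1}2+\frac12\log(1+\rho)=\frac m2 .
\end{equation*}
This completes the induction.
\end{IEEEproof}

\subsection{Sharpness}
Neither the constant $m/2$ in Theorem~\ref{thm:gap} nor the hypothesis of Theorem~\ref{thm:exact} can be improved.

\begin{theorem}\label{thm:sharp}
\begin{enumerate}
\item For each $m\ge1$, the supremum of $C_s-R_G$ over all channels with this value of \eqref{eq:m} equals $m/2$.
\item Let $H_1\ne0$ and $H_2$ be any matrices with $m\ge1$. Then there are $G_1$, $G_2$ and $\mathcal Q$ for which $R_G=0<C_s$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
For the first part, let $X=(X_a,X_b)\in\R^m\times\R^m$, $S\in\R^m$ and $\mathcal Q=\{Q:0\preceq Q\preceq\Id\}$. For $\gamma>1$, consider
\begin{equation}
Y_1=\begin{bmatrix}\gamma X_a\\ \gamma X_b+\gamma^2S\end{bmatrix}+N_1,\qquad
Y_2=\begin{bmatrix}\gamma^2X_a\\ \gamma X_b\end{bmatrix}+N_2 .
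\label{eq:ex}
\end{equation}
The matrix in \eqref{eq:m} has exactly $m$ positive eigenvalues.

On the $b$-link, take $X_b$ standard Gaussian and independent of $S$, and let $U=\gamma X_b+\gamma^2S$. Then $\alpha_U\ge m\log\gamma$ and $\beta_U\ge2m\log\gamma$. So for every $R<m\log\gamma$, this link carries a message $W$ and a key $K$, each of rate $R$.

As in \cite{PER}, we spend the key on the other link. Let $W'$ be a second uniform message on the key alphabet. Send the modular sum $W'\oplus K$ over the $a$-link, whose capacity exceeds $R$, using an ordinary channel code with zero-mean codebook. The sum is uniform and independent of $X_b^n$, so the input constraint holds. Let $Y_{2b}^n$ be the eavesdropper's output on the $b$-link. Then
\begin{equation*}
H(W,W'|Y_2^n)\ge H(W,W'|Y_{2b}^n,W'\oplus K)\ge H(W,W',K|Y_{2b}^n)-H(W'\oplus K)=2nR-o(n).
\end{equation*}
Hence $C_s\ge2m\log\gamma$. On the other hand, Appendix~\ref{app:ex} shows that
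\begin{equation}
\limsup_{\gamma\to\infty}\,(R_G-2m\log\gamma)\le-\frac m2 .
\label{eq:exRG}
\end{equation}
Together with Theorem~\ref{thm:gap}, this proves the first part.

For the second part, the open set $\{x:\|H_1x\|<\|H_2x\|\}$ is nonempty, so it contains a vector $x$ with $H_1x\ne0$. Put $h_j:=\|H_jx\|$ and $\lambda:=h_1/h_2\in(0,1)$. Scale $x$ so that $h_2\le1$ and $2h_1\le\bl(\sqrt2-1)$. Take $k=1$, $G_j=H_jx/h_j$ and $\mathcal Q=\{Q:0\preceq Q\preceq xx^T\}$. The channel is then equivalent to the scalar channel
\[Y_j=h_jX+S+N_j,\qquad \E[X^2]\le1 .\]

For a Gaussian triple and $O\in\{Y_1,Y_2,S\}$, we have $I(U;O)=-\frac12\log(1-\varrho_O^2)$. Here $\varrho_O:=\|\E[O|U]\|_2/\|O\|_2$, and $\|\cdot\|_2$ is the root mean square. Now $\E[Y_1|U]=\lambda\E[Y_2|U]+\bl\E[S|U]$, and
\[\lambda\|Y_2\|_2+\bl\|S\|_2\le\lambda\sqrt2+h_1+\bl\le\sqrt2-h_1\le\|Y_1\|_2 .\]
The triangle inequality gives $\varrho_{Y_1}\le\max\{\varrho_{Y_2},\varrho_S\}$. So $R_G=0$.

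Next let $S'$ be standard Gaussian and jointly Gaussian with $S$, with $\E[(S'-S)^2]=h_2^2$. Let $U\in\{0,1\}$ be an independent fair bit, and put $X=U(S'-S)/h_2$, so that $\E[X^2]=\frac12$. The signal $h_2X+S$ equals $S$ or $S'$ according to the value of $U$. Hence $I(U;Y_2)=I(U;S)=0$. The variance of $Y_1$ is $2$ given $U=0$ and $2-\lambda\bl h_2^2$ given $U=1$, so $I(U;Y_1)>0$. By Proposition~\ref{prop:ach}, $C_s>0$.
\end{IEEEproof}

Thus, for $H_1\ne0$, Gaussian dirty-paper coding is optimal for all interference matrices and all input constraints if and only if $H_2^TH_2\preceq H_1^TH_1$.

\section{Secret-Key Agreement}\label{sec:key}
Propositions~\ref{prop:conv} and~\ref{prop:gap} control $\alpha$ and $\beta$ simultaneously, and not only their minimum. They therefore extend to the key agreement problem of \cite{KDW} and to the message--key tradeoff of \cite{PER,Bunin}.

\begin{theorem}\label{thm:key}
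If $H_2^TH_2\preceq H_1^TH_1$, the capacity region consists of the nonnegative pairs that satisfy
\begin{equation}
R_s\le a(M),\qquad R_s+R_K\le b(M)
\label{eq:region}
\end{equation}
for some admissible $(B,F)$ and some $M\in\mathcal M$. In particular, $C_K$ is the maximum of $b(M)$ subject to $a(M)\ge0$.

For a general channel, let $g:=\frac12\min\{m,r\}$. If $(R_s,R_K)$ is achievable and $R_s>g$, then $(R_s-g,R_K)$ is a limit of pairs achieved by Gaussian triples.
\end{theorem}

\begin{IEEEproof}
The last statement follows from \eqref{eq:fano} and Propositions~\ref{prop:gap} and~\ref{prop:ach}. The converse for \eqref{eq:region} follows from \eqref{eq:fano}, Proposition~\ref{prop:conv} and the compactness of the set of triples $(B,F,M)$.

For the direct part, suppose first that $a(M)>0$ and $b(M)>0$. Then Lemma~\ref{lem:real} and Proposition~\ref{prop:ach} place all pairs \eqref{eq:region} in the capacity region. If $b(M)=0$, only the origin satisfies \eqref{eq:region}.

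The remaining case is $a(M)=0<b(M)$. We claim that $H_1B\ne0$. Otherwise $H_2B=0$ as well, so $\Pi_j=\diag(\Id,P_j)$ for some $k\times k$ matrices $P_j$. Then $J^TMJ\preceq P_1^{-1}$, and $a(M)=0$ forces equality. This gives $|\Id+M\Delta|=|P_2|/|P_1|$ and hence $b(M)=0$, a contradiction.

It follows that $a(\Pi_1^{-1})>0$. By concavity, $a$ is positive at $(1-\epsilon)M+\epsilon\Pi_1^{-1}$ for every $\epsilon\in(0,1]$. Letting $\epsilon\to0$ reduces this case to the first one.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:con}
The worst-case loss of Gaussian dirty-paper coding is exactly half a bit for each input direction in which the eavesdropper is the stronger receiver. It does not grow with the strength or the dimension of the interference. When there is no such direction, the secrecy capacity and the whole message--key region are given by a finite-dimensional optimization.

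We have not determined the exact capacity for $m\ge1$. Theorem~\ref{thm:sharp} shows that any general formula there must go beyond a single Gaussian auxiliary variable. It would be interesting to know how much of the gap is closed by the two-layer schemes of \cite{GCP,Bunin}.

\appendices

\section{Proof of Proposition~\ref{prop:ach}}\label{app:ach}
We use the soft-covering lemma for general alphabets \cite[Sec.~VII]{Cuff}. Suppose that a uniformly chosen word of an i.i.d.\ $P_U$ codebook of rate greater than $I(U;O)$ is sent through the memoryless channel $P_{O|U}$. Then the expected total variation distance between the output law and $P_O^n$ tends to zero.

Choose $R'$ with
\[\max\{I(U;Y_2),\,I(U;S)-R_K\}<R'<I(U;Y_1)-R_s-R_K .\]
Draw an i.i.d.\ codebook indexed by the message, the key, and a third index of rate $R'$. Define an ideal law in which the three indices are independent and uniform, and $(X^n,S^n)$ is generated from the selected word through $P_{X,S|U}$. On average over the codebook, the following quantities tend to zero under this law:
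\begin{itemize}
\item the distance of the law of $(W,S^n)$ from the product of the uniform law and $P_S^n$, by soft covering;
\item the distance of the law of $(W,K,Y_2^n)$ from the product of the uniform law and $P_{Y_2}^n$, by soft covering;
\item the probability of error in decoding all three indices from $Y_1^n$, by the channel coding theorem;
\item the probability that $\frac1n\sum_iX[i]X[i]^T\not\preceq Q$, by the law of large numbers on the range of $\E[XX^T]$.
\end{itemize}
Fix codebooks for which all four tend to zero.

The actual encoder draws $(K,X^n)$ from the ideal conditional law given $(W,S^n)$. It sends zero instead if the last event in the list occurs, so the input constraint holds. The actual and ideal laws are at vanishing total variation distance. Hence the error probability vanishes. Since $(W,K)$ takes $2^{O(n)}$ values, the second item gives $H(W,K|Y_2^n)=n(R_s+R_K)-o(n)$.

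\section{Proof of Lemma~\ref{lem:cmp}}\label{app:cmp}
For $Y=TA+N$, the statistic $T^TY$ is sufficient for $A$. Its conditional law depends only on $T^TT$, which proves the first assertion.

A receiver of precision $\Pi'$ may therefore be taken to be $(Y,O)$, where $O=CA+N'$ and $C=(\Pi'-\Pi)^{1/2}$. Then
\[0\le I_V(\Pi')-I_V(\Pi)=I(V;O^n|Y^n)\le h(O^n|Y^n)-h(N'^n).\]
The error $A-\Pi^{-1}T^TY=\Pi^{-1}(A-T^TN)$ has average second-moment matrix $\Pi^{-1}$. By the Gaussian maximum-entropy bound and the concavity of $\log|\cdot|$, the right-hand side is at most
\[\frac n2\log|\Id+C\Pi^{-1}C^T|=\frac n2\log\frac{|\Pi'|}{|\Pi|}.\]

\section{Proof of Lemma~\ref{lem:real}}\label{app:real}
Put $M_0:=MJ(J^TMJ)^{-1}J^TM$. It has rank $k$ and satisfies $0\preceq M_0\preceq M$ and $M_0J=MJ$. So $a(M_0)=a(M)$.

Write $M_0=L_0L_0^T$ and $M-M_0=L_1L_1^T$. The columns of $L_1$ lie in $\mathcal X$, so $L_1^T\Delta L_1\preceq0$. Fischer's inequality states that the determinant of a positive definite matrix is at most the product of the determinants of its diagonal blocks. Applied to \eqref{eq:pos} with $L=[L_0\;L_1]$, it gives
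\[|\Id+M\Delta|\le|\Id+L_0^T\Delta L_0|\,|\Id+L_1^T\Delta L_1|\le|\Id+M_0\Delta| .\]
Thus $b(M_0)\ge b(M)$.

For $0<\epsilon<1$, let $M_\epsilon:=(1-\epsilon)M_0+\epsilon\Pi_1^{-1}$ and $\Theta:=M_\epsilon^{-1}-\Pi_1\succeq0$. Take $A$ standard Gaussian and $U=\Theta^{1/2}A+N_0$. Then
\[|\Cov(U|Y_j)|=\frac{|\Pi_j+\Theta|}{|\Pi_j|},\qquad |\Cov(U|S)|=\big|[\Id+\Theta]_X\big| .\]
Let $\Sigma_\epsilon:=([M_\epsilon^{-1}]_X)^{-1}$. This is the Schur complement of $J^TM_\epsilon J$ in $M_\epsilon$, so $|M_\epsilon|=|J^TM_\epsilon J|\,|\Sigma_\epsilon|$. It follows that
\[\beta_U=b(M_\epsilon),\qquad \alpha_U=a(M_\epsilon)+\tfrac12\log\big|\Id-\Sigma_\epsilon[\Pi_1-\Id]_X\big| .\]
As $\epsilon\to0$, $\Sigma_\epsilon$ tends to the corresponding Schur complement in $M_0$. That complement is zero, because $M_0$ has rank $k$. Hence $(\alpha_U,\beta_U)\to(a(M_0),b(M_0))$, which proves the last assertion.

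\section{Proof of Lemma~\ref{lem:epi}}\label{app:epi}
Let $O[i]:=S[i]+N_3[i]$, with fresh i.i.d.\ Gaussian noise $N_3[i]$ of covariance $\Omega^{-1}$. The receiver $(Y_2,O)$ has precision $\Pi_3$, so
\begin{equation}
I_V(\Pi_3)=I_V(\Pi_2)+h(O^n|Y_2^n)-h(O^n|V,Y_2^n).
\label{eq:e1}
\end{equation}
Lemma~\ref{lem:cmp}, with $A^n$ in place of $V$, gives
\begin{equation}
h(O^n|Y_2^n)\le h(N_3^n)+\frac n2\log\frac{|\Pi_3|}{|\Pi_2|}
\label{eq:e2}
\end{equation}
and also $I(A^n;Y_2^n)\le\frac n2\log|\Pi_2|$. Since $I(S^n;Y_2^n|V)\le I(A^n;Y_2^n|V)=I(A^n;Y_2^n)-I_V(\Pi_2)$, we get
\begin{equation}
h(S^n|V,Y_2^n)\ge h(S^n)-I(V;S^n)+I_V(\Pi_2)-\frac n2\log|\Pi_2| .
\label{eq:e3}
\end{equation}
In particular, the left-hand side is finite.

The entropy power inequality \cite[Theorem~17.7.3]{CT} states that
\[2^{2h(Z+Z')/d}\ge2^{2h(Z)/d}+2^{2h(Z')/d}\]
for independent random vectors $Z,Z'$ in $\R^d$ with densities. We apply it with $d=nk$ to $S^n$ and $N_3^n$, conditioned on each value of $(V,Y_2^n)$. We then use $z+z'\ge(z/\bl)^{\bl}(z'/\lambda)^\lambda$, take logarithms and average. This gives
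\begin{equation}
h(O^n|V,Y_2^n)\ge\bl\,h(S^n|V,Y_2^n)+\lambda\,h(N_3^n)-\frac{nk}2\log(\lambda^\lambda\bl^{\bl}).
\label{eq:e4}
\end{equation}
Substituting \eqref{eq:e2}--\eqref{eq:e4} into \eqref{eq:e1}, and using $h(N_3^n)-h(S^n)=-\frac n2\log|\Omega|$, proves the lemma.

\section{Proof of Lemma~\ref{lem:enh}}\label{app:enh}
Replace each $\Pi_j$ by $\Pi_1^{-1/2}\Pi_j\Pi_1^{-1/2}$, $J$ by $\Pi_1^{-1/2}J$, and $L$ by $\Pi_1^{1/2}L$. This leaves $\Gamma$ and $\Omega$ unchanged. It preserves the condition on $D$ and the fact that $\Delta$ is negative semidefinite on $\ker J^T$. We may therefore assume that $\Pi_1=\Id$.

Write $D=D_+-D_-$ for the positive and negative parts of the symmetric matrix $D$. The maximum of $\tr\,DM'$ over $0\preceq M'\preceq\Id$ is $\tr\,D_+$, and $M$ attains it. So $\tr\,D_+(\Id-M)+\tr\,D_-M=0$. Both terms are nonnegative, which forces
\begin{equation}
(\Id-M)D_+=0,\qquad D_-L=0 .
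\label{eq:slack}
\end{equation}

Put $P:=J(L^TJ)^{-1}$. Then $P^TL=\Id$ and $PP^T=J(J^TMJ)^{-1}J^T$, and
\[\Delta_3:=\Pi_3-\Id=\Delta+\frac{\bl}{\lambda}P\Gamma P^T .\]
From $(\Id+M\Delta)L=L\Gamma$ we get $DL=\lambda\Delta L\Gamma^{-1}+\bl P$. Hence
\begin{equation}
\Delta_3L=\lambda^{-1}DL\Gamma,\qquad L^TDL=\Id-\lambda\Gamma^{-1},\qquad L^T\Delta_3L=\lambda^{-1}\Gamma-\Id .
\label{eq:three}
\end{equation}
By \eqref{eq:slack}, $DL=D_+L$. The first identity in \eqref{eq:three} then gives
\begin{equation}
(\Id-M)\Delta_3L=0 .
\label{eq:inv}
\end{equation}
The second gives $\Gamma\succeq\lambda\Id$, and so the third gives $L^T\Delta_3L\succeq0$.

By \eqref{eq:inv} and its transpose, $\Delta_3M=M\Delta_3M=M\Delta_3$. Define $\Pi_4:=\Id+M\Delta_3M$. Then $\Pi_4\succeq\Id$, and
\[|\Pi_4|=|\Id+\Delta_3M|=|\Id+L^T\Delta_3L|=\lambda^{-k}|\Gamma| .\]

It remains to show that the symmetric matrix $\Pi_3-\Pi_4=(\Id-M)\Delta_3$ is negative semidefinite. By \eqref{eq:inv}, it annihilates the range of $L$. So it suffices to consider $v\in\ker M$, where its quadratic form is $v^T\Delta_3v$. Let $z:=LP^Tv$. Then $P^T(v-z)=0$, so $v-z\in\ker J^T$. Also $v^T\Delta_3z=v^TM\Delta_3z=0$ by \eqref{eq:inv}, and $z^T\Delta_3z\ge0$. Therefore
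\[v^T\Delta_3v\le(v-z)^T\Delta_3(v-z)=(v-z)^T\Delta(v-z)\le0 .\]
The last step uses the assumption that the index is zero.

\section{Proof of the Bound \eqref{eq:exRG}}\label{app:ex}
Suppose that \eqref{eq:exRG} fails. Then there are an $\epsilon>0$, a sequence $\gamma\to\infty$, and Gaussian triples for \eqref{eq:ex} with
\begin{equation}
\min\{\alpha_U,\beta_U\}\ge2m\log\gamma-\frac m2+\epsilon .
\label{eq:contra}
\end{equation}
We pass to subsequences whenever needed.

Let $\Sigma:=\Cov(X|S)\preceq\Id$. We have $\alpha_U\le I(X;Y_1|S)=\frac12\log|\Id+\gamma^2\Sigma|$. So \eqref{eq:contra} keeps the eigenvalues of $\Sigma$ away from zero. Consequently, the covariance matrix of $(X,S)$ and its inverse are both bounded.

Use the coordinates $Z=(Z_a,Z_b,Z_c):=(\gamma X_a,\;\gamma X_b+\gamma^2S,\;X_b)$. The inverse map is
\[(X_a,X_b,S)=\big(Z_a/\gamma,\;Z_c,\;Z_b/\gamma^2-Z_c/\gamma\big).\]
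It follows that $\Cov(Z)^{-1}\to\diag(0,0,\Psi)$ for some $\Psi\succ0$. Since $Y_1=(Z_a,Z_b)+N_1$,
\[\Cov(Z|Y_1)\to\diag(\Id,\Id,\Psi^{-1}).\]

We may replace $U$ by the sufficient statistic $\E[Z|U]$, delete redundant coordinates, and append independent ones. Thus we may assume that $U\in\R^{3m}$ and, after a linear map, that $\Cov(U|Y_1)=\Id$. Then $2^{2\alpha_U}=|\Cov(U|S)|$ and $2^{2\beta_U}=|\Cov(U|Y_2)|$.

Write $U$ as a linear function of $Z$ plus independent noise $N_0$. After a rotation, $Z_b$ enters only the first $m$ coordinates:
\[U=\begin{bmatrix}U'\\U''\end{bmatrix}
=\begin{bmatrix}C_a'\\C_a''\end{bmatrix}Z_a+\begin{bmatrix}C_b'\\0\end{bmatrix}Z_b+C_cZ_c+N_0,
\qquad U'\in\R^m,\quad U''\in\R^{2m}.\]
Let $C_a$ and $C_b$ denote the first two coefficient matrices. Let $\Lambda:=\Cov(N_0)\preceq\Id$, and let $\Lambda''$ be its block for $U''$. The normalization $\Cov(U|Y_1)=\Id$ keeps all these matrices bounded, so we may assume that they converge. Their limits, for which we keep the same names, satisfy $C_aC_a^T+C_bC_b^T+\Lambda\preceq\Id$. In particular,
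\[C_b'C_b'^T\preceq\Id,\qquad \Lambda''\preceq\Id-C_a''C_a''^T,\qquad 0\preceq P:=C_a''^TC_a''\preceq\Id .\]

Given $S$, the coefficient of $X$ in $U$ is $\gamma\,([C_a\;C_b]+o(1))$. Since $\Sigma\preceq\Id$ and $\Cov(N_0)\preceq\Id$,
\[\limsup\gamma^{-4m}2^{2\alpha_U}\le\big|[C_a\;C_b]^T[C_a\;C_b]\big|=|C_b'|^2\,|P|\le|P| .\]

Next, $\gamma^{-4}\Cov(U')\to C_b'C_b'^T$. The eavesdropper can estimate $Z_a$ and $Z_c$ with error covariance $\gamma^{-2}\Id$, so $\Cov(U''|Y_2)\to\Lambda''$. Fischer's inequality gives $|\Cov(U|Y_2)|\le|\Cov(U')|\,|\Cov(U''|Y_2)|$. Hence
\[\limsup\gamma^{-4m}2^{2\beta_U}\le|\Lambda''|\le|\Id-P| .\]

The product of the two bounds is $|P|\,|\Id-P|\le4^{-m}$. But \eqref{eq:contra} requires it to be at least $4^{-m}2^{4\epsilon}$. This contradiction proves \eqref{eq:exRG}.

\end{document}
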